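\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gO}{\mathcal{O}}
\newcommand{\Lh}{\mathcal{L}_{\hbar}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}_{\hbar}}
\newcommand{\Nh}{\mathcal{N}_{\hbar}}
\newcommand{\Mh}{\mathcal{M}_{\hbar}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\om}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

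\title{Effective operators for resonant constant-rank magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of order $\hbar$ of the magnetic Laplacian, for a field of constant rank whose classically allowed region lies in a Darboux chart. They are given modulo $\gO(\hbar^\infty)$ by a matrix pseudodifferential operator in fewer variables, whatever the multiplicities, crossings and resonances of the cyclotron frequencies. This operator is scalar below the second Landau level. For a non-degenerate well, we deduce that each low-lying eigenvalue has a complete expansion in powers of $\hbar^{1/2}$. This removes the simplicity and non-resonance hypotheses from results of Morin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $A$ be a smooth real $1$-form on a Riemannian manifold $(M,g)$ of dimension $d$, and let $B=\dd A$. This paper is about the eigenvalues of size $\gO(\hbar)$ of the Dirichlet realization of
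\[ \Lh=(i\hbar\dd+A)^*(i\hbar \dd+A). \]
The metric turns $B_q$ into a skew-symmetric endomorphism $\mathbf B(q)$ of $T_qM$. Its non-zero eigenvalues are written $\pm i\beta_1(q),\dots,\pm i\beta_s(q)$, with $\beta_j>0$, and its kernel has dimension $k=d-2s$. The \emph{Landau levels} and the \emph{intensity} are
\[ \Lambda_\alpha(q)=\sum_{j=1}^s(2\alpha_j+1)\beta_j(q)\quad(\alpha\in\mathbf Z_{\ge0}^s),\qquad b(q)=\sum_{j=1}^s\beta_j(q). \]
We set $K_c=\{b\le c\}$, and $\lambda_j(\cdot)$ denotes the $j$-th min-max value of a self-adjoint operator.

\begin{assumption}\label{A1}
Either $M$ is compact, possibly with boundary, or $M$ is the Euclidean space $\R^d$ and $|\nabla\mathbf B|\le C(1+|\mathbf B|)$.
\end{assumption}

In this setting, Helffer and Mohamed \cite{HM} proved that for some $C_0$, all small $\hbar$ and all $u$ in the form domain,
\begin{equation}\label{HM}
(1+C_0\hbar^{1/4})\,\|(i\hbar\dd+A)u\|^2\ \ge\ \hbar\int_M(b-C_0\hbar^{1/4})|u|^2 .
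\end{equation}
States of energy at most $b_1\hbar$ therefore live near $K_{b_1}$. We fix $b_1>0$ and ask that this set be covered by one Darboux chart.

\begin{assumption}\label{A2}
There are a relatively compact open set $\Omega\subset M\setminus\partial M$ with simply connected components, and a diffeomorphism $\varphi$ from an open set $\Omega'\subset\R^s_y\times\R^s_\eta\times\R^k_t$ onto $\Omega$, with $s\geq1$, such that
\[ \varphi^*B=\dd\eta\wedge\dd y\qquad\text{and}\qquad\inf_{M\setminus\Omega}b>b_1 . \]
\end{assumption}

We identify $\Omega$ with $\Omega'$, and write $w=(y,\eta)$ and $q=(w,t)$. The function $b$ is smooth on $\Omega$, because the rank is constant there, but the $\beta_j$ need not be. The last assumption is used only for the finer results.

\begin{assumption}\label{A3}
The minimum $b_0<b_1$ of $b$ is attained at a single point $q_0=\varphi(0)$, where the Hessian of $b$ is positive definite.
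\end{assumption}

If $B$ has constant non-zero rank near a confining, unique and non-degenerate well, the Darboux theorem gives Assumptions \ref{A2} and \ref{A3} for $b_1$ close to $b_0$.

\medskip

For $d=2$, the spectrum below $b_1\hbar$ was reduced to one-dimensional pseudodifferential operators by Raymond and V\~u Ng\d{o}c \cite{RV} and by Helffer and Kordyukov \cite{HK2}. For $d=3$, quasimodes were built in \cite{HK3}, and Helffer, Kordyukov, Raymond and V\~u Ng\d{o}c \cite{HKRV} obtained complete expansions from three successive normal forms. In both cases $s=1$ and $k\le1$, so no resonance can occur.

For fields of full rank ($k=0$) in any dimension, eigenvalue expansions are due to Kordyukov \cite{Kor19} and Morin \cite{Mor22}. Groups of Landau levels that are separated from the rest by a global gap were analysed, still for $k=0$, by Charles \cite{Cha} and Kordyukov \cite{Kor22}. For $k>0$, Ivrii \cite{Ivr} used canonical forms, including incomplete ones in the resonant case, to obtain sharp Weyl asymptotics.

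The closest work is that of Morin \cite{Mor24}, which treats a non-degenerate well with $k>0$ by two Birkhoff normal forms. It assumes that the $\beta_j(q_0)$ are distinct, and that the frequencies $\nu_1,\dots,\nu_k$ of the motion along the kernel, defined below, are distinct too. Suppose that these two families satisfy no integer relation of order less than $r_1$ and $r_2$ respectively. The main theorem of \cite{Mor24} describes the spectrum below $b_1\hbar$, for some $b_1>b_0$, with an error $\gO(\hbar^{r_1/2-\epsilon})$. The low-lying eigenvalues are then expanded with an error $\gO(\hbar^{\min(2r_1,r_2+4)/4-\epsilon})$.

The expansion is thus complete when there is no resonance of any order (see also \cite{MorB}). On the other hand, one resonance of order at most four is enough to make the error larger than the level spacing $\hbar^2$. The effect of resonances is raised as an open question in \cite{Mor24}. We show here that none of these hypotheses on the frequencies is needed, and that all the errors can be made $\gO(\hbar^\infty)$.

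\subsection{Main results}

As usual, $S(\om)$ is the space of smooth functions whose derivatives are all $\gO(\om)$. Let $h$ vary in a small interval $I=[-h_0,h_0]$; negative values only serve to express symmetries. A smooth function $a(h;X)$ with values in Hermitian matrices is a \emph{regular symbol} if
\begin{itemize}
\item $a$ is bounded in $S(\jb X^2)$, and $a\ge c|X|^2-C$ for some $c,C>0$;
\item each $\partial_h^ja$ is bounded in $S(\jb X^{K})$ for some $K=K(j)$.
\end{itemize}
By Taylor's formula, such a symbol has a full expansion $a\sim\sum h^ja_j$. For $\tau\in\R^k$, let $|\tau|_q^2$ be the quadratic form whose matrix is the inverse of $(g_q(\partial_{t_i},\partial_{t_j}))_{ij}$. The classically allowed region is
\[ \mathcal K=\{(q,\tau)\in\Omega'\times\R^k:\ b(q)+|\tau|^2_q\le b_1\}. \]

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold. Choose an integer $m\ge0$ such that $b+2(m+1)\min_j\beta_j>b_1$ on $\Omega$, and put $N=\binom{s+m}{m}$. There is a regular $N\times N$ symbol $\nn(h;y,\eta,t,\tau)$ such that the operator
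\[ \Nh=\nn^w(h;\,y,h^2D_y,\,t,hD_t),\qquad h=\hbar^{1/2}, \]
on $L^2(\R^{s+k};\C^N)$ satisfies
\[ \lambda_j(\Lh)=\hbar\,\lambda_j(\Nh)+\gO(\hbar^\infty), \]
uniformly over all $j$ for which $\lambda_j(\Lh)\le b_1\hbar$ or $\lambda_j(\Nh)\le b_1$.

Near $\mathcal K$, the eigenvalues of $\nn_0$ are $\Lambda_\alpha(q)+|\tau|_q^2$ for $|\alpha|\le m$. Outside $\mathcal K$ we have $\nn_0>b_1$. If $m=0$, the symbol is scalar and $\nn(-h;q,-\tau)=\nn(h;q,\tau)$.
\end{theorem}

\begin{remark}
An integer $m$ as above always exists, since $K_{b_1}$ is compact. The $\beta_j$ may be multiple or resonant, the levels may cross, and no spectral gap is required. The minimum of $b$ may be degenerate or attained at several points.
\end{remark}

\begin{remark}
One can take $m=0$ whenever $b_1$ lies below the second Landau level, in particular for $b_1$ close to $\min b$. In terms of the usual momentum $\hat\tau=h\tau$, we then have $\hbar\,\nn=|\hat\tau|_q^2+\hbar b+\gO(\hbar|\hat\tau|+\hbar^2)$ near $\mathcal K$. This is the form of the first effective operator of \cite{Mor24}.
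\end{remark}

Only actual crossings prevent $\Nh$ from splitting. Let $\Lambda^{(1)}(q)\le\Lambda^{(2)}(q)\le\cdots$ be the Landau levels in increasing order, with multiplicity.

\begin{theorem}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold with $\Omega$ contractible. Let $0=N_0<N_1<\dots<N_r$ be integers such that, on $\Omega$,
\[ \Lambda^{(N_i)}<\Lambda^{(N_i+1)}\quad(1\le i\le r),\qquad \Lambda^{(N_r+1)}>b_1 . \]
Then the eigenvalue estimate of Theorem \ref{T1} holds with $N=N_r$ and a block diagonal regular symbol $\nn=\nn^{(1)}\oplus\dots\oplus\nn^{(r)}$. Near $\mathcal K$, the eigenvalues of $\nn^{(i)}_0$ are $\Lambda^{(\ell)}(q)+|\tau|_q^2$ for $N_{i-1}<\ell\le N_i$. Outside $\mathcal K$ we have $\nn_0>b_1$.
\end{theorem}

In particular, if the levels that reach $b_1$ are simple on $\Omega$, we obtain a direct sum of scalar operators as in \cite{Mor24}, now with error $\gO(\hbar^\infty)$.

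\medskip

We turn to the bottom of the spectrum, under Assumption \ref{A3} and for $k>0$. Let $\nu_1^2,\dots,\nu_k^2$, with $\nu_j>0$, be the eigenvalues with respect to $g$ of the restriction of $\frac12\mathrm{Hess}_{q_0}b$ to $\ker\mathbf B(q_0)$. Set
\[ \nu=\sum_{j=1}^k\nu_j,\qquad Q(w)=\min_{t\in\R^k}\ \tfrac12\,\mathrm{Hess}_{q_0}b\,\big((w,t),(w,t)\big). \]
Then $Q$ is a positive definite quadratic form on the symplectic space $T_{q_0}M/\ker \mathbf B(q_0)$. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $Q^w(y,D_y)$.

\begin{theorem}\label{T3}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold with $k>0$. Let $E>\nu$, and let $m\geq0$ be an integer with $\nu+2(m+1)\min_j\nu_j>E$. There is a regular symbol $\mm(\eps;y,\eta)$ of size $\binom{k+m}{m}$ such that $\Mh=\mm^w(\eps;y,\eps^2D_y)$, with $\eps=\hbar^{1/4}$, satisfies
\[ \lambda_j(\Lh)=b_0\hbar+\hbar^{3/2}\lambda_j(\Mh)+\gO(\hbar^\infty), \]
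uniformly over all $j$ for which $\lambda_j(\Lh)\le b_0\hbar+E\hbar^{3/2}$ or $\lambda_j(\Mh)\le E$.

Near $\{\nu+Q\le E\}$, the eigenvalues of $\mm_0$ are $Q(w)+\sum_j(2\alpha_j+1)\nu_j$ for $|\alpha|\le m$. Everywhere, $\mm_0\ge\nu+Q$. If $m=0$, then $\mm(-\eps;-w)=\mm(\eps;w)$.
\end{theorem}

\begin{corollary}\label{C}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold with $k>0$. There are real numbers $c_0$ and $c_{j,\ell}$ such that, for every $j\ge1$,
\[ \lambda_j(\Lh)\sim b_0\hbar+\nu\hbar^{3/2}+(E_j+c_0)\hbar^2+\sum_{\ell\ge5}c_{j,\ell}\,\hbar^{\ell/2}. \]
\end{corollary}

\begin{remark}
The constant rank hypothesis cannot be dropped from Corollary \ref{C}. On the Euclidean space $\R^4$, take $B=(1+|w|^2)\dd\eta\wedge\dd y+|t|^2\dd t_1\wedge\dd t_2$. The intensity $b=1+|w|^2+|t|^2$ has a non-degenerate well, and $\nu=2$. Separation of variables and scaling give $\lambda_1(\Lh)=\hbar+\nu'\hbar^{3/2}+\gO(\hbar^2)$, where $\nu'$ is the ground energy of the planar field $|t|^2$ at $\hbar=1$. The trial state $e^{-|t|^2/2}$ shows that $\nu'\le11/8<\nu$.
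\end{remark}

The three theorems and the corollary all rest on one reduction principle, Theorem \ref{R}, which we apply at the three scales identified in \cite{HKRV,Mor24}. Adiabatic methods \cite{NS,PST} construct almost invariant subspaces, and for this they need a gap. We construct instead a pseudodifferential isometry whose range merely \emph{contains} the low-energy eigenfunctions. By the min-max principle, the compressed operator then has exactly the same low eigenvalues, and no small divisor appears.

Several ingredients come from earlier work. The use of Darboux coordinates followed by a linear symplectic map is taken from the planar studies \cite{HK2,MRV}. The passage from an approximate projector to a true one, and then to an isometry, is the usual one in adiabatic theory \cite{Kato,NS,PST}. The spaces of Gaussians times polynomials are those of \cite{Cha}. The localization step is close to \cite{MorB}.

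\subsection{Related questions and perspectives}

Three conditions limit $b_1$ in \cite{Mor24}: constant rank, a Darboux chart, and non-resonance. We remove the third and keep the first two. Dispensing with the chart would call for a global quantization of the presymplectic form $B$.

In the non-resonant case, the second normal form of \cite{Mor24} also covers the windows $\lambda\le b_0\hbar+c\hbar^{1+\delta}$ with $0<\delta<\frac12$. Theorem \ref{T1} applies in these windows, but we do not eliminate $t$ there, because the size of the matrix in Theorem \ref{T3} would grow as $\hbar\to0$.

\subsection{Structure of the paper}

Section \ref{S2} replaces $\Lh$ by an operator on $\R^d$ with an explicit symbol. Section \ref{S3} contains the reduction principle. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Corollary \ref{C} in Section \ref{S6}. The symbolic calculus is developed in Appendix \ref{App}.

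\section{Reduction to a model operator}\label{S2}

\subsection{Notations}

We work on phase spaces with points $\rho=(Z,X)$, where $Z\in\R^{2n}$ is \emph{fast} and $X\in\R^{2l}$ is \emph{slow}. Either $n$ or $l$ may be zero. Each canonical pair has its own Planck constant. It equals $1$ for the fast pairs, and $h^{\kappa_j}$ with $\kappa_j\in\{1,2\}$ for the $j$-th slow pair.

For $h\ne0$, $\Op_h(a)$ is the corresponding Weyl quantization on $L^2(\R^{n+l})$. We write $a^w(X)$ for the operator on $L^2(\R^n)$ obtained by quantizing $Z$ alone. We let $\Op_0(a)$ be the fibered operator $(a^w(X))_X$ on $L^2(\R^{2l};L^2(\R^n))$. Composition of symbols is denoted by $\#$.

Let $\T^\delta$ be the space of smooth, possibly matrix-valued, functions $a(h;\rho)$ which are bounded in $S(\jb\rho^\delta)$, and such that each $\partial_h^ja$ is bounded in some $S(\jb\rho^K)$. Put $\T^{-\infty}=\bigcap_\delta\T^\delta$. We call $p$ \emph{admissible} if it is a regular symbol of $\rho$ and
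\begin{equation}\label{adm}
\partial_Zp\ \text{ is bounded in }\ S(\jb\rho+|h|\jb\rho^2).
\end{equation}
The interval $I$ will be shrunk finitely many times without comment.

\subsection{The model and its symbol}

Fix $b_1<b_2<b_3<b_4<\inf_{M\setminus\Omega}b$. We are free to take $b_4$ as close to $b_1$ as we wish. The set $K_{b_4}$ is compact in $\Omega'\subset\R^d$.

Choose a metric $\tilde g$ on $\R^d$ which equals $g$ near $K_{b_4}$ and is Euclidean outside a compact set. Choose a smooth $V\ge0$ on $\R^d$ such that
\[ V=0\ \text{ on }K_{b_3},\qquad V\ge b_4\ \text{ outside }\{q\in\Omega':b(q)<b_4\},\qquad V=|q|^2\ \text{ for large }q. \]
With $A_0=\eta\cdot\dd y$, define on $(\R^d,\tilde g)$
\[ \Lt=(i\hbar\dd+A_0)^*(i\hbar\dd+A_0)+\hbar V. \]
The form $\varphi^*A-A_0$ is closed on $\Omega'$, hence exact. After a change of gauge, the quadratic forms of $\Lh$ and $\Lt$ thus agree on functions supported in $K_{b_3}$. Let $G(q)$ be the inverse of the matrix of $\tilde g$.

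\begin{lemma}\label{Lsymb}
Take $Z=(x,\xi)\in\R^{2s}$ as fast variables. Take $(y,\eta)$ with $\kappa=2$ and $(t,\tau)$ with $\kappa=1$ as slow variables. For $h=\hbar^{1/2}$, the operator $\hbar^{-1}\Lt$ is unitarily equivalent to $\Op_h(p)$, where
\begin{equation}\label{p}
p=\langle G(q_h)\zeta,\zeta\rangle+V(q_h)+h^2W(q_h),\qquad q_h=(y+hx,\eta-h\xi,t),\quad\zeta=(\xi,x,\tau),
\end{equation}
and $W\in C_c^\infty(\R^d;\R)$. The symbol $p$ is admissible, and
\begin{equation}\label{psym}
p(-h;-Z,w,t,-\tau)=p(h;Z,w,t,\tau).
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $(\det\tilde g)^{1/4}$ transforms $\Lt$ into
\[ \sum_{i,j}(\hbar D-A_0)_i\,G^{ij}\,(\hbar D-A_0)_j+\hbar V+\hbar^2W_0 \]
on the flat $L^2$ space, with $W_0\in C_c^\infty$ real. Let $(p_y,p_\eta,p_t)$ be the dual variables and $\varpi=(p_y-\eta,p_\eta,p_t)$. Since $\varpi$ is linear and $G$ is symmetric, the $\hbar$-Weyl symbol of this operator is exactly
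\[ \langle G(q)\varpi,\varpi\rangle+\hbar V(q)+\hbar^2W(q),\qquad W=W_0+\tfrac14\sum\partial_i\partial_jG^{ij}. \]
The linear map
\[ x=p_\eta,\qquad\xi=p_y-\eta,\qquad\tilde y=y-p_\eta,\qquad\tilde\eta=p_y \]
is symplectic, so it is implemented by a metaplectic operator. In these variables $q=(\tilde y+x,\tilde\eta-\xi,t)$ and $\varpi=(\xi,x,p_t)$. We drop the tildes, replace $(x,\xi)$ by $(hx,h\xi)$ through a dilation, and write $p_t=h\tau$. This gives \eqref{p}, and \eqref{psym} is then clear.

The matrix $G$ has bounded derivatives and $V\in S(\jb q^2)$. Hence $\partial_h^jp$ is bounded in $S(\jb\rho^{2+j})$. Moreover $p\ge c|\zeta|^2+c|q_h|^2-C\ge c'|\rho|^2-C$. Finally, a $Z$-derivative either falls on $\zeta$ or produces a factor $h$, which gives \eqref{adm}.
\end{proof}

At $h=0$, the symbol $p_0$ is a polynomial of degree two in $Z$. Split $G$ into blocks along $(w,t)$, and put $\zeta'=(\xi,x)+G_{ww}^{-1}G_{wt}\tau$. Then
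\[ p_0=\langle G_{ww}\zeta',\zeta'\rangle+\langle(G_{tt}-G_{tw}G_{ww}^{-1}G_{wt})\tau,\tau\rangle+V(q). \]
Consider a point where $\tilde g=g$. The Schur complement is the inverse of the $tt$ block of $g$, so the second term is $|\tau|_q^2$. Up to sign, the matrix of $\mathbf B$ is $G\,\mathrm{diag}(J_0,0)$, where $J_0$ is the standard symplectic matrix. Its non-zero eigenvalues are those of $G_{ww}J_0$. The oscillator $\langle G_{ww}\zeta',\zeta'\rangle$ therefore has frequencies $\beta_j(q)$, and the eigenvalues of $p_0^w(X)$ are
\begin{equation}\label{levels}
\Lambda_\alpha(q)+|\tau|^2_q+V(q).
\end{equation}

For every $X=(q,\tau)$, let $\mu(X)$ be the lowest eigenvalue of $p_0^w(X)$. If $\mu(X)<b_3$, then $V(q)<b_4$, so $\tilde g=g$ near $q$. By \eqref{levels} we get $b(q)<b_3$, and hence $V(q)=0$. Thus
\begin{equation}\label{U}
\mathcal U:=\{\mu<b_3\}=\{(q,\tau)\in\Omega'\times\R^k:\ b(q)+|\tau|_q^2<b_3\},\qquad\{\mu\le b_1\}=\mathcal K,
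\end{equation}
and on $\mathcal U$ the eigenvalues are given by \eqref{levels} with $V=0$.

\subsection{Localization of the eigenfunctions}

\begin{lemma}\label{Lloc}
We have $\lambda_j(\Lh)=\lambda_j(\Lt)+\gO(\hbar^\infty)$, uniformly over all $j$ for which one of these two numbers is at most $b_2\hbar$.
\end{lemma}

\begin{proof}
Fix $b_2<b'<b''<b_3$. Let $\mathcal A$ be one of the two operators, $\mathcal A'$ the other, and $\mathfrak q\ge0$ the quadratic form of $\mathcal A$. We claim that
\begin{equation}\label{out}
\mathfrak q(u)\ge(b''-o(1))\,\hbar\|u\|^2\qquad\text{if }\operatorname{supp}u\cap K_{b''}=\emptyset .
\end{equation}
For $\Lh$ this follows from \eqref{HM}. For $\Lt$, use a fixed partition $\theta_1^2+\theta_2^2=1$, where $\theta_1$ is compactly supported in the region where $\tilde g=g$, and $\theta_2=0$ on $K_{b_4}$. Apply \eqref{HM} to $\theta_1u$ and the bound $V\ge b_4$ to $\theta_2u$. The localization error is $\gO(\hbar^2)\|u\|^2$, so \eqref{out} holds. By Persson's theorem, the spectrum of $\mathcal A$ in $(-\infty,b'\hbar]$ is discrete.

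Let $\theta$ be a smooth real function which vanishes near $K_{b''}$ and equals $1$ outside a compact subset of $\{b<b_3\}$. If $\mathcal A\psi=\lambda\psi$ with $\lambda\le b'\hbar$ and $\|\psi\|=1$, then
\[ \mathfrak q(\theta\psi)=\lambda\|\theta\psi\|^2+\hbar^2\big\||\dd\theta|\psi\big\|^2 . \]
With \eqref{out} this gives $\|\theta\psi\|^2\le C\hbar\|\theta'\psi\|^2$, where $\theta'$ is a function of the same kind equal to $1$ on $\operatorname{supp}\theta$. Iterating, we find that $\|\theta\psi\|$ and $\mathfrak q(\theta\psi)$ are $\gO(\hbar^\infty)$, uniformly in $\psi$.

By Lemmas \ref{Lsymb} and \ref{LA2}, the number $n_\hbar$ of eigenvalues of $\Lt$ in $(-\infty,b''\hbar]$ is bounded by a power of $\hbar^{-1}$. Suppose that $j\le n_\hbar+1$ and $\lambda_j(\mathcal A)\le b'\hbar$. The estimates above then hold on the unit sphere of the span of the first $j$ eigenfunctions of $\mathcal A$. Multiplying this span by $1-\theta$ gives a $j$-dimensional space on which the two quadratic forms agree. By the min-max principle,
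\[ \lambda_j(\mathcal A')\le\lambda_j(\mathcal A)+\gO(\hbar^\infty). \]
The value $j=n_\hbar+1$ is impossible, since it would give $\lambda_j(\Lt)<b''\hbar$. So the inequality holds whenever $\lambda_j(\mathcal A)\le b'\hbar$. If $\lambda_j(\mathcal A)\le b_2\hbar$, it shows that $\lambda_j(\mathcal A')\le b'\hbar$, and we may exchange the two operators.
\end{proof}

\section{Construction of the effective operator}\label{S3}

\subsection{An exact reduction without gap}

A \emph{frame} is a family of smooth maps $e_1,\dots,e_N:\R^{2l}\to\mathscr S(\R^n)$ which is orthonormal at each $X$, and such that $e_\alpha(X)$ equals a fixed function $e_\alpha^\infty$ for large $X$. When $l=0$ it is just an orthonormal family, and we set $\lambda_j=+\infty$ for an $N\times N$ matrix if $j>N$.

\begin{theorem}\label{R}
Let $p$ be a scalar admissible symbol with $n\geq1$, and let $E<E'$. Let $(e_\alpha)$ be a frame whose span contains, for each $X$, all eigenfunctions of $p_0^w(X)$ with eigenvalue less than $E'$. Then there is a regular $N\times N$ symbol $p^\flat(h;X)$ with
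\[ p_0^\flat(X)_{\alpha\beta}=\langle p_0^w(X)e_\beta(X),e_\alpha(X)\rangle \]
such that, for small $h\neq0$,
\[ \lambda_j(\Op_hp^\flat)=\lambda_j(\Op_hp)\qquad\text{whenever one of them is at most }E. \]
The construction preserves the following symmetries.
\begin{enumerate}
\item[(a)] Let $\sigma$ act on the coordinates of $X$ by signs, the two signs of the $j$-th pair having product $(-1)^{\kappa_j}$. Suppose that $N=1$, that $p(-h;-Z,\sigma X)=p(h;Z,X)$, and that $e_1(\sigma X)(x)=e_1(X)(-x)$. Then $p^\flat(-h;\sigma X)=p^\flat(h;X)$.
\item[(b)] If $l=0$ and $p$ is even in $h$, then so is $p^\flat$.
\end{enumerate}
\end{theorem}

\begin{proof}
For two families of operators, write $A\equiv A'$ if $A-A'$ has a symbol in $h\T^{-\infty}$. By Lemma \ref{LA1}, this relation is stable under adjoints and under multiplication by elements of $\Op_h\T^\delta$. It holds as soon as $A-A'$ has a symbol in $\T^{-\infty}$ that vanishes at $h=0$.

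\smallskip
\emph{Step 1: an approximate isometry.} Let $\pi(Z)$ and $\jmath(Z,X)$ be the Weyl symbols, in $Z$, of the finite-rank operators
\[ \sum_\alpha\langle\cdot,e^\infty_\alpha\rangle e_\alpha^\infty\qquad\text{and}\qquad\sum_\alpha\langle\cdot,e^\infty_\alpha\rangle e_\alpha(X). \]
Then $\pi\in\T^0$ and $\jmath-\pi\in\T^{-\infty}$. Put $\Pi_\infty=\Op_h\pi$ and $J=\Op_h\jmath$. Since $\pi$ does not depend on $X$, the operator $\Pi_\infty$ is an orthogonal projector and $J=J\Pi_\infty$. We identify the range of $\Pi_\infty$ with $L^2(\R^l;\C^N)$ by means of the $e^\infty_\alpha$.

Let $P=\Op_hp$. Choose a real $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,E]$ and to $0$ on $[E',\infty)$. By Lemma \ref{LA2}, $F=\chi(P)$ has a symbol in $\T^{-\infty}$, and at $h=0$ its fibers are $\chi(p_0^w(X))$. At $h=0$, the fibers of $JJ^*$ are the orthogonal projectors onto the span of the $e_\alpha(X)$. The hypothesis on the frame thus gives
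\begin{equation}\label{two}
J^*J\equiv\Pi_\infty,\qquad F(1-JJ^*)\equiv0 .
\end{equation}

\emph{Step 2: a projector that fixes the low eigenfunctions.} Define the self-adjoint operator
\[ T=1-(1-F)(1-JJ^*)(1-F). \]
By \eqref{two}, $T\equiv JJ^*$ and $(JJ^*)^2\equiv JJ^*$. Hence $R:=T^2-T\equiv0$, and in particular $\|R\|=\gO(h)$. Since $(T-\frac12)^2=\frac14(1+4R)$, the spectral projector of $T$ on $(\frac12,\infty)$ is
\[ \Pi=\tfrac12+(T-\tfrac12)(1+4R)^{-1/2}. \]
Lemma \ref{LA1}(iii) shows that $\Pi\equiv T\equiv JJ^*$.

Now let $P\psi=\lambda\psi$ with $\lambda\le E$. Then $(1-F)\psi=0$, so $T\psi=\psi$, and therefore
\begin{equation}\label{fix}
\Pi\psi=\psi .
\end{equation}

\emph{Step 3: an isometry onto the range of $\Pi$.} The operator $Y=J^*\Pi J-\Pi_\infty$ satisfies $Y\equiv0$ and $Y=\Pi_\infty Y\Pi_\infty$. Set
\[ U=\Pi J(1+Y)^{-1/2}. \]
Then $U\equiv J$, $U=U\Pi_\infty$ and $U^*U=\Pi_\infty$. So $UU^*$ is an orthogonal projector whose range lies in that of $\Pi$. Since $\|UU^*-\Pi\|=\gO(h)<1$, we have $UU^*=\Pi$. The symbol $u$ of $U$ satisfies $u-\pi\in\T^{-\infty}$, so $U$ and $U^*$ preserve the Schwartz space.

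\smallskip
\emph{Step 4: the symbol.} For a scalar symbol $a$, the compression of $\Op_ha$ to the range of $\Pi_\infty$ has the matrix symbol
\[ [a]_{\alpha\beta}(X)=\langle a^w(X)e_\beta^\infty,e_\alpha^\infty\rangle=\int a(Z,X)\,\omega_{\alpha\beta}(Z)\,\dd Z. \]
Here the Wigner functions $\omega_{\alpha\beta}$ are Schwartz functions, with integral $\delta_{\alpha\beta}$. Define $p^\flat=[\bar u\#p\#u]$. This is the symbol of $U^*PU$ on $L^2(\R^l;\C^N)$. It is Hermitian, and $p^\flat_0$ is as stated because $u=\jmath$ at $h=0$.

We have $p^\flat-[p]\in\T^{-\infty}$ and $[p]\in\T^2$. By \eqref{adm},
\[ [p](h;X)=p(h;0,X)\,\mathrm{Id}+\gO(\jb X+|h|\jb X^2). \]
Hence $p^\flat\ge c|X|^2-C$ for small $h$, and $p^\flat$ is regular.

\smallskip
\emph{Step 5: the eigenvalues.} By Lemma \ref{LA2}, the min-max values of $P$ and of $\Op_hp^\flat$ can be computed on Schwartz functions. As $U$ is an isometry on $L^2(\R^l;\C^N)$, we get $\lambda_j(\Op_hp^\flat)\ge\lambda_j(P)$ for all $j$.

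Suppose that $\lambda_j(P)\le E$, and let $\psi_1,\dots,\psi_j$ be the first $j$ eigenfunctions of $P$. They are Schwartz functions, and $\psi_i=UU^*\psi_i$ by \eqref{fix}. Testing $\Op_hp^\flat$ on the span of the $U^*\psi_i$ gives the reverse inequality.

\smallskip
\emph{Step 6: the symmetries.} In case (a), formula \eqref{moyal} shows that $a\mapsto a(-h;-Z,\sigma X)$ is an automorphism for $\#$. It commutes with complex conjugation and with inversion. By the Helffer--Sj\"ostrand formula, it also commutes with the functional calculus. It fixes $p$, $\pi$ and $\jmath$, and hence $u$. Since $e_1^\infty$ is even, so is $\omega_{11}$, and (a) follows. In case (b), neither $\#$ nor $\pi$ nor $\jmath$ depends on $h$, so every symbol above is even in $h$.
\end{proof}

\subsection{Frames for harmonic oscillators}

\begin{lemma}\label{Losc}
Let $p_0(Z,X)$ be a real polynomial of degree two in $Z$, with positive definite quadratic part and with coefficients smooth in $X$. Let $\mu(X)$ be the lowest eigenvalue of $p_0^w(X)$, and let $\omega_1(X),\dots,\omega_n(X)$ be its frequencies.

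Then the ground state is a Gaussian $\phi_X$, normalized by $\phi_X(0)=1$, and $X\mapsto\phi_X\in\mathscr S(\R^n)$ is smooth. The space
\[ \mathcal V_m(X)=\operatorname{span}\{x^\alpha\phi_X:|\alpha|\le m\} \]
is invariant, and the eigenvalues on it are $\mu+2\langle\alpha,\omega\rangle$ for $|\alpha|\le m$. On its orthogonal complement, $p_0^w(X)\ge\mu+2(m+1)\min_j\omega_j$.
\end{lemma}

\begin{proof}
By Williamson's theorem, $p_0^w=\mu+2\sum\omega_ja_j^*a_j$, where the $a_j$ are commuting affine functions of $(x,D_x)$ with $[a_i,a_j^*]=\delta_{ij}$. The $a_j$ may fail to be continuous in $X$, but their span is smooth. Indeed, the map $a\mapsto[a,p_0^w]$ on affine functions has eigenvalues $0$ and $\pm2\omega_j$, and this span is its spectral subspace for the positive ones.

Every $a\neq0$ in the span has $[a,a^*]>0$, so it cannot be a function of $x$ alone. The span therefore has a unique basis of the form $\partial_{x_j}+(\Gamma x)_j-\gamma_j$, and $(\Gamma,\gamma)$ is smooth in $X$. Commutativity makes $\Gamma$ symmetric, and positivity gives $\operatorname{Re}\Gamma>0$. Hence $\phi_X=\exp(-\frac12x\cdot\Gamma x+\gamma\cdot x)$.

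The eigenfunction $(a^*)^\alpha\phi_X$ is $\phi_X$ times a polynomial of degree at most $|\alpha|$. By a dimension count, those with $|\alpha|\le m$ span $\mathcal V_m(X)$.
\end{proof}

Suppose that $p$ is admissible, that $p_0$ is as in Lemma \ref{Losc}, and that
\begin{equation}\label{cond}
\mu(X)+2(m+1)\min_j\omega_j(X)\ge E'\qquad\text{for all }X.
\end{equation}
The set $\{\mu\le E'\}$ is compact, because $\mu(X)\ge\min_Zp_0\ge c|X|^2-C$. Let $\theta\in C_c^\infty(\R^{2l})$ be radial and equal to $1$ near this set. Let $\tilde e_\alpha(X)$ be obtained from the $x^\alpha\phi_X$, $|\alpha|\le m$, by the Gram--Schmidt process. We call
\[ e_\alpha(X)=\tilde e_\alpha(\theta(X)X) \]
the \emph{standard frame} of degree $m$. It satisfies the hypothesis of Theorem \ref{R}. With this frame, $p_0^\flat\ge\mu$ everywhere, and near $\{\mu\le E'\}$ the eigenvalues of $p^\flat_0$ are $\mu+2\langle\alpha,\omega\rangle$ for $|\alpha|\le m$.

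If $m=0$ and $p$ has the symmetry in (a), then $\phi_{\sigma X}(x)=\phi_X(-x)$ by uniqueness of the ground state. The standard frame then satisfies the condition in (a) as well.

\section{Comparing the spectra of $\Lh$ and $\Nh$}\label{S4}

\subsection{Proof of Theorem \ref{T1}}

The function $b+2(m+1)\min_j\beta_j$ is continuous and larger than $b_1$ on $\Omega$. By compactness, we can choose $b_4$ so close to $b_1$ that this function exceeds $b_4$ on $K_{b_4}$. By \eqref{levels} and \eqref{U}, the symbol \eqref{p} then satisfies \eqref{cond} with $E'=b_3$.

Apply Theorem \ref{R} with $E=b_2$ and the standard frame of degree $m$, and set $\nn=p^\flat$. We obtain $\lambda_j(\Lt)=\hbar\lambda_j(\Nh)$ whenever one of the two sides is at most $b_2\hbar$. Lemma \ref{Lloc} now gives the eigenvalue estimate. The description of $\nn_0$ follows from \eqref{levels} and \eqref{U}. For $m=0$, the symmetry follows from \eqref{psym} and (a), with $\sigma(w,t,\tau)=(w,t,-\tau)$. \qed

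\subsection{Proof of Theorem \ref{T2}}

Choose $b_4$ so that $\Lambda^{(N_r+1)}>b_4$ on $K_{b_4}$. For $X$ in $O=\Omega'\times\R^k$, consider the oscillator $\langle G(q)\zeta,\zeta\rangle^w$ built with the metric $g$ itself. On $\mathcal U$ it coincides with $p_0^w(X)$.

For each $i$, its eigenfunctions of index $N_{i-1}<\ell\le N_i$ span a smooth vector bundle over $O$. Indeed, locally this bundle is the range of a Riesz projector in $\mathcal V_m(X)$, for $m$ large. Since $O$ is contractible, these bundles have smooth orthonormal bases, which together form a family $\tilde e(X)$.

Let $(H_v)_{v\in[0,1]}$ be a smooth homotopy from a constant map $H_0$ to $H_1=\mathrm{id}_O$. Let $\theta\in C_c^\infty(O;[0,1])$ equal $1$ on $\mathcal U$. Then $e(X)=\tilde e(H_{\theta(X)}(X))$ extends to a frame, which satisfies the hypothesis of Theorem \ref{R} with $E=b_2$ and $E'=b_3$. The resulting symbol has $p_0^\flat\ge\mu$. On $\mathcal U$, the matrix $p^\flat_0$ is block diagonal, and its blocks have the announced, pairwise disjoint, spectra.

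We remove the off-diagonal blocks by the classical decoupling argument \cite{Tay,NS}. Fix an open set $\mathcal U'$ with $\{\mu\le b_2\}\subset\mathcal U'\Subset\mathcal U$. If $a\in h\T^{-\infty}$ is anti-Hermitian, Lemma \ref{LA1}(iii) shows that $e^{\Op_ha}$ is a unitary operator with symbol $v\in1+h\T^{-\infty}$. Put $\nn'=v^*\#p^\flat\#v$.

Adding $h^ja_j(X)$ to $a$ changes $\nn'$ by $h^j[p_0^\flat,a_j]+\gO(h^{j+1})$. On $\mathcal U$, the map $[p_0^\flat,\cdot\,]$ is a bijection from off-diagonal anti-Hermitian matrices onto off-diagonal Hermitian ones. We can thus choose $a_1,a_2,\dots\in C_c^\infty(\mathcal U)$ successively, so as to cancel the off-diagonal part of each Taylor coefficient of $\nn'$ on $\mathcal U'$. Let $a$ be a Borel sum of $\sum h^ja_j$, and let $\nn$ be the block diagonal part of $\nn'$. Both $\nn$ and $\nn'$ are regular, with principal part at least $\mu$. Their difference is $\gO(h^\infty)$ on $\mathcal U'$, together with its derivatives.

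It remains to compare the two operators. Fix $b'\in(b_1,b_2)$, and choose $\theta_0\in C_c^\infty(\mathcal U')$ with $\theta_0\geq0$ and $\mu+\theta_0\ge b_2$ everywhere. Let $f$ be $\nn$ or $\nn'$, and let $\lambda\le b'$ be an eigenvalue of $\Op_hf$, with eigenfunction $\psi$. The symbol $f+\theta_0-\lambda$ is uniformly elliptic in $S(\jb X^2)$, so it has a $\#$-inverse $r_\lambda$ bounded in $S(\jb X^{-2})$. Hence $\psi=\Op_h(r_\lambda\#\theta_0)\psi$.

As $\operatorname{supp}\theta_0\subset\mathcal U'$, the symbol $(\nn-\nn')\#r_\lambda\#\theta_0$ is $\gO(h^\infty)$ in $S(1)$. Thus
\[ \|\Op_h(\nn-\nn')\psi\|=\gO(h^\infty)\|\psi\|. \]
By Lemma \ref{LA2}, the number of such eigenvalues is polynomially bounded in $h^{-1}$. The min-max principle, used in both directions, shows that the eigenvalues of $\Op_h\nn$ and $\Op_h\nn'$ agree modulo $\gO(h^\infty)$ up to any fixed level below $b'$. Since $\Op_h\nn'$ is unitarily equivalent to $\Op_hp^\flat$, Theorem \ref{R} and Lemma \ref{Lloc} finish the proof. \qed

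\section{A second reduction in the case $k>0$}\label{S5}

\subsection{Rescaling at the bottom of a well}

The next lemma turns a scalar output of Theorem \ref{R} into a new input.

\begin{lemma}\label{Lzoom}
Let $a(\eps;X)$ be a scalar regular symbol. Suppose that $a_0$ has a unique global minimum, at $X=0$, that this minimum is non-degenerate, and that $\partial_\eps a(0;0)=0$. Then
\[ p(\eps;X)=\eps^{-2}\big(a(\eps;\eps X)-a_0(0)\big) \]
extends smoothly to $\eps=0$, with
\[ p_0(X)=\tfrac12\langle a_0''(0)X,X\rangle+\langle\partial_\eps\nabla a(0;0),X\rangle+\tfrac12\partial_\eps^2a(0;0). \]
The symbol $p$ is admissible, whichever pairs of $X$ are declared fast.
\end{lemma}

\begin{proof}
The function $f(\eps,Y)=a(\eps;Y)-a_0(0)$ vanishes at $(0,0)$, together with its differential. Hence
\begin{equation}\label{tay}
p(\eps;X)=\int_0^1(1-v)\,f''(v\eps,v\eps X)\big[(1,X),(1,X)\big]\,\dd v .
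\end{equation}
This proves the smoothness and the formula for $p_0$. It also shows that each $\partial_\eps^jp$ is bounded in some $S(\jb X^K)$.

For $|\gamma|\ge2$ we have $\partial^\gamma p=\eps^{|\gamma|-2}(\partial^\gamma a)(\eps;\eps X)=\gO(1+\eps^2|X|^2)$. Where $|\eps X|\le1$, formula \eqref{tay} gives $p=\gO(\jb X^2)$ and $\nabla p=\gO(\jb X)$. Where $|\eps X|\ge1$, the bound $a\in S(\jb X^2)$ gives $p=\gO(|X|^2)$ and $\nabla p=\gO(|\eps||X|^2)$. So $p\in\T^2$, and \eqref{adm} holds for all first derivatives.

For the lower bound, choose $R$ such that $f\ge c|Y|^2$ for $|Y|\ge R$. For $|Y|\le R$, the hypotheses give
\[ f(\eps,Y)\ge c|Y|^2-C|\eps||Y|-C\eps^2\ge\tfrac c2|Y|^2-C'\eps^2 . \]
Taking $Y=\eps X$, we get $p\ge\frac c2|X|^2-C'$.
\end{proof}

At the level of operators, replacing $X$ by $\eps X$ in a symbol is a unitary dilation which divides every Planck constant by $\eps^2$.

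\subsection{Proof of Theorem \ref{T3}}

Decrease $b_1>b_0$ until Theorem \ref{T1} applies with a scalar symbol $\nn$. Its principal part equals $b(q)+|\tau|_q^2$ near $\mathcal K$ and exceeds $b_1$ outside $\mathcal K$. It therefore has a unique global minimum $b_0$ at the origin, and this minimum is non-degenerate. The symmetry of $\nn$ gives $\partial_h\nn(0;0)=0$.

Apply Lemma \ref{Lzoom} to $a(\eps;X)=\nn(\eps^2;X)$. The symbol
\[ p^{(2)}(\eps;w,t,\tau)=\eps^{-2}\big(\nn(\eps^2;\eps w,\eps t,\eps\tau)-b_0\big) \]
is admissible, with $(t,\tau)$ fast and $w$ slow, of Planck constant $\eps^2$. For $\eps=\hbar^{1/4}$ we have
\begin{equation}\label{NP}
\lambda_j(\Nh)=b_0+\hbar^{1/2}\lambda_j(\Op_\eps p^{(2)}).
\end{equation}
Since $\partial_h\nn(0;0)=0$, the principal part has no constant term:
\[ p^{(2)}_0=|\tau|_{q_0}^2+\tfrac12\mathrm{Hess}_{q_0}b\big((w,t),(w,t)\big)=Q(w)+|\tau|^2_{q_0}+\tfrac12\big\langle\partial_t^2b(0)(t-t_w),t-t_w\big\rangle . \]
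Here $t_w$ is the minimizer in the definition of $Q(w)$. The vectors $\partial_{t_j}$ span $\ker\mathbf B$, so this oscillator has frequencies $\nu_j$ and lowest eigenvalue $\nu+Q(w)$.

Choose $E<\tilde E<E'\le\nu+2(m+1)\min_j\nu_j$. Then \eqref{cond} holds. Apply Theorem \ref{R} at the level $\tilde E$ with the standard frame of degree $m$, and let $\mm$ be the resulting symbol. The eigenvalue estimate follows from \eqref{NP} and Theorem \ref{T1}, and $\mm_0$ has the stated form.

Finally, $p^{(2)}$ is invariant under $(\eps,w,t,\tau)\mapsto(-\eps,-w,-t,-\tau)$. For $m=0$, property (a) with $\sigma=-\mathrm{Id}$ gives $\mm(-\eps;-w)=\mm(\eps;w)$. \qed

\section{Proof of Corollary \ref{C}}\label{S6}

Take $\nu<E<\nu+2\min_j\nu_j$ and $m=0$ in Theorem \ref{T3}. The scalar symbol $\mm_0$ equals $\nu+Q$ near $0$ and is at least $\nu+Q$ everywhere. By symmetry, $\partial_\eps\mm(0;0)=0$. Lemma \ref{Lzoom} shows that
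\[ p^{(3)}(\eps;w)=\eps^{-2}\big(\mm(\eps;\eps w)-\nu\big) \]
is admissible, with all variables fast. The symmetry of $\mm$ makes $p^{(3)}$ \emph{even} in $\eps$, and
\[ \lambda_j(\Mh)=\nu+\eps^2\lambda_j(\Op_\eps p^{(3)}). \]
The principal part $p_0^{(3)}$ is the sum of $Q$ and an affine function. After a translation in phase space it becomes $Q+c_0$ for some $c_0\in\R$. Its eigenvalues are therefore the numbers $E_j+c_0$.

Fix $j$, and apply Theorem \ref{R} with $l=0$ at levels $E_j+c_0<\tilde E<E'$. As frame, take the eigenfunctions of $(p_0^{(3)})^w$ with eigenvalue less than $E'$. We obtain a Hermitian matrix $H(\eps)$, smooth and even in $\eps$, with $\lambda_j(H(0))=E_j+c_0<\tilde E$. For small $\eps$ we thus have $\lambda_j(\Op_\eps p^{(3)})=\lambda_j(H(\eps))$. In particular $\lambda_j(\Mh)\le E$, and Theorem \ref{T3} gives
\[ \lambda_j(\Lh)=b_0\hbar+\nu\hbar^{3/2}+\hbar^2\lambda_j(H(\eps))+\gO(\hbar^\infty). \]

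Since $H$ is even, for every $L$ there is a Hermitian matrix polynomial $H_L$ such that $H(\eps)=H_L(\eps^2)+\gO(\eps^{2L})$. Hence $\lambda_j(H(\eps))=\lambda_j(H_L(\eps^2))+\gO(\eps^{2L})$.

By Rellich's theorem \cite[Chapter II, \S6]{Kato}, the eigenvalues of $H_L(h)$ can be labelled so as to be real analytic near $h=0$. Two analytic functions are either identical or strictly ordered for small $h>0$. So $\lambda_j(H_L(h))$ is given by a convergent power series for small $h\ge0$. As $L$ is arbitrary, $\lambda_j(H(\eps))$ has a complete asymptotic expansion in powers of $\eps^2=\hbar^{1/2}$, with constant term $E_j+c_0$. \qed

\appendix

\section{Pseudodifferential operators}\label{App}

Denote the canonical pairs by $(u_j,v_j)$, and their Planck constants by $h_j\in[-1,1]$. The composition of symbols is
\begin{equation}\label{moyal}
a\#b=\prod_j\exp\Big(\frac{h_j}{2i}\big(\partial_{v_j}\partial_{u_j'}-\partial_{u_j}\partial_{v_j'}\big)\Big)\,a(\rho)b(\rho')\Big|_{\rho'=\rho}.
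\end{equation}
We use three standard facts; see \cite[Chapters 7 and 8]{DS} or \cite[Chapter 4 and \S8.1]{Zw}.

\begin{enumerate}
\item[(P1)] Each factor in \eqref{moyal} is bounded on $S(\om)$, uniformly in $h_j$, with bounds that depend only on the constants of the order function $\om$. So $\#$ is continuous from $S(\om_1)\times S(\om_2)$ to $S(\om_1\om_2)$, with the same uniformity. It is smooth in the $h_j$, with
\[ \partial_{h_j}(a\#b)=\tfrac1{2i}\big(\partial_{v_j}a\#\partial_{u_j}b-\partial_{u_j}a\#\partial_{v_j}b\big). \]
\item[(P2)] There are constants $C$ and $L$ such that, for $a\in S(1)$,
\[ \|\Op_ha\|\le C\max_{|\gamma|\le L}\|\partial^\gamma a\|_\infty,\qquad\|a\|_\infty\le C\max_{|\gamma|\le L}\|\Op_h\partial^\gamma a\|. \]
\item[(P3)] For fixed $h$, if $a\in S(1)$ and $\Op_ha$ is invertible, then its inverse has a symbol in $S(1)$.
\end{enumerate}
When all $h_j=1$, (P2) and (P3) are the theorems of Calder\'on--Vaillancourt and Beals. For $h\neq0$ one reduces to this case by scaling the $j$-th pair by $|h_j|^{1/2}$, with a reflection if $h_j<0$. This multiplies derivatives by factors at most $1$, so (P2) is uniform in $h$. For $h=0$ one applies the same results in each fiber.

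\begin{lemma}\label{LA1}
\begin{enumerate}
\item[(i)] We have $\T^\delta\#\T^{\delta'}\subset\T^{\delta+\delta'}$ and $\T^{-\infty}=C^\infty(I;\mathscr S)$. An element of $\T^{-\infty}$ that vanishes at $h=0$ lies in $h\T^{-\infty}$.
\item[(ii)] Let $a$ stay in a bounded subset of $\T^0$, and suppose that $\|(\Op_ha)^{-1}\|\le L_0$ for all $h\in I$. Then the inverse has a symbol $r\in\T^0$, and each seminorm of $r$ is bounded by a polynomial in $L_0$.
\item[(iii)] If $a\in\T^0$ is Hermitian and $f\in C^\infty(\R)$, then $f(\Op_ha)$ has a symbol in $\T^0$. If moreover $a\in h\T^{-\infty}$ and $f(0)=0$, this symbol is in $h\T^{-\infty}$. If instead $a\in\T^{-2}$ and $f$ vanishes near $0$, it is in $\T^{-\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion follows from (P1). For $a\in\T^{-\infty}$, apply the interpolation inequality
\[ \|f'\|_\infty\le C\big(\|f\|_\infty+\|f\|_\infty^{1/2}\|f''\|_\infty^{1/2}\big) \]
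to $f(h)=\partial^\gamma_\rho a(h;\rho)$. It gives $\partial_ha\in\T^{-\infty}$, and we iterate. The last claim is Taylor's formula.

(ii) By (P3), the inverse has a symbol $r_h\in S(1)$ for each $h$. Since $\partial r=-r\#\partial a\#r$, the operator $\Op_h\partial^\gamma r_h$ is a sum of products of inverses and of operators $\Op_h\partial^{\gamma'}a$. Its norm is therefore $\gO((1+L_0)^{|\gamma|+1})$. By (P2), $r_h$ is bounded in $S(1)$, polynomially in $L_0$.

For the dependence on $h$, write $\#_h$ for the product at parameter $h$. Then
\[ r_{h'}-r_h=r_h\#_h\big(a_h\#_hr_{h'}-a_{h'}\#_{h'}r_{h'}\big). \]
By (P1), the right-hand side is $\gO(|h'-h|)$ in some $S(\jb\rho^K)$. Dividing by $h'-h$ and letting $h'\to h$, we find that $r$ is differentiable in a larger class of the same kind, with
\[ \partial_hr=-r\#\big(\partial_ha\#r+a\,\dot\#\,r\big). \]
Here $\dot\#$ is the $h$-derivative of the product, given by (P1). Induction on this identity gives all the $h$-derivatives, with polynomial bounds in $L_0$.

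(iii) The operators $\Op_ha$ are uniformly bounded, so we may assume that $f$ has compact support. Let $\tilde f$ be a compactly supported almost analytic extension of $f$. The Helffer--Sj\"ostrand formula reads
\[ f(\Op_ha)=\frac1\pi\int_\C\bar\partial\tilde f(z)\,(\Op_ha-z)^{-1}\,\dd x\,\dd y,\qquad z=x+iy. \]
By (ii), each seminorm of the symbol of the resolvent is bounded by a power of $|\operatorname{Im}z|^{-1}$. As $\bar\partial\tilde f=\gO(|\operatorname{Im}z|^\infty)$, the integral converges in $\T^0$. For the other two claims, write $f(x)=x^Lf_L(x)$ with $f_L$ smooth, and use (i). Take $L=1$ in the first case and $L$ arbitrary in the second.
\end{proof}

\begin{lemma}\label{LA2}
Let $p$ be admissible, possibly matrix-valued, and let $h\neq0$ be small. Then $\Op_hp$ is essentially self-adjoint on $\mathscr S$, is bounded below uniformly in $h$, and has compact resolvent.

If $\chi\in C^\infty(\R)$ vanishes near $+\infty$, then $\chi(\Op_hp)$ has a symbol in $\T^{-\infty}$, whose value at $h=0$ is the symbol of $\chi(p_0^w(X))$. For fixed $E$, there are $\gO(|h|^{-2l})$ eigenvalues in $(-\infty,E]$, and the corresponding eigenfunctions lie in $\mathscr S$.
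\end{lemma}

\begin{proof}
The weights $\om_\lambda=\jb\rho^2+\lambda$ are order functions, with constants independent of $\lambda\ge1$. For large $\lambda$, the symbol $p+\lambda$ is bounded in $S(\om_\lambda)$, and its pointwise inverse $f_\lambda$ is bounded in $S(\om_\lambda^{-1})$. By \eqref{adm}, $\partial_Zp$ is $\gO(\lambda^{-1/2}+|h|)$ in $S(\om_\lambda)$.

Integrate the derivative formula in (P1) along the segment from $0$ to $(h_j)_j$. This writes $(p+\lambda)\#f_\lambda-1$ as a sum of terms, each of which contains either a factor $\partial_Zp$ or a slow Planck constant. Hence
\[ (p+\lambda)\#f_\lambda=1+\gO(\lambda^{-1/2}+|h|)\qquad\text{in }S(1). \]
Choose $\lambda_0$ and $I$ so that the remainder has operator norm at most $\frac12$ for all $\lambda\ge\lambda_0$. By Lemma \ref{LA1}(ii), $p+\lambda$ has a right inverse $r\in\T^{-2}$. Since $p$ is Hermitian, $r^*$ is a left inverse, so $r=r^*$.

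Thus $\Op_hp+\lambda$ is a bijection of $\mathscr S$ with bounded inverse, for every $\lambda\ge\lambda_0$. This gives essential self-adjointness and the lower bound $-\lambda_0$. For $h\ne0$ the inverse is compact, because $r$ tends to zero at infinity.

Now $\chi(\Op_hp)=f(\Op_hr)$, where $f(x)=\chi(x^{-1}-\lambda)$ for $x>0$ and $f(x)=0$ for $x\le0$. This function is smooth and vanishes near $0$, so Lemma \ref{LA1}(iii) applies. The same identity holds in each fiber at $h=0$.

Finally, take $\chi=1$ on $(-\infty,E]$. An eigenfunction with eigenvalue at most $E$ is fixed by $\chi(\Op_hp)$, which has a Schwartz kernel. The number of such eigenvalues is at most the squared Hilbert--Schmidt norm of this operator, which is $\gO(\prod_j|h_j|^{-1})=\gO(|h|^{-2l})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cha} L.~Charles, \emph{On the spectrum of non degenerate magnetic Laplacian}, arXiv:2109.05508.

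\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{HK3} B.~Helffer and Y.~Kordyukov, \emph{Eigenvalue estimates for a three-dimensional magnetic Schr\"odinger operator}, arXiv:1203.4021.

\bibitem{HK2} B.~Helffer and Y.~Kordyukov, \emph{Accurate semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator}, arXiv:1312.5488.

\bibitem{HKRV} B.~Helffer, Y.~Kordyukov, N.~Raymond and S.~V\~u Ng\d{o}c, \emph{Magnetic wells in dimension three}, Anal. PDE 9 (2016), 1575--1608.

\bibitem{HM} B.~Helffer and A.~Mohamed, \emph{Semiclassical analysis for the ground state energy of a Schr\"odinger operator with magnetic wells}, J. Funct. Anal. 138 (1996), 40--81.

\bibitem{Ivr} V.~Ivrii, \emph{Sharp spectral asymptotics for operators with irregular coefficients. V. Multidimensional Schr\"odinger operator with a strong magnetic field. Non-full-rank case}, arXiv:math/0510328.

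\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{Kor19} Y.~Kordyukov, \emph{Semiclassical eigenvalue asymptotics for the Bochner Laplacian of a positive line bundle on a symplectic manifold}, preprint, 2019.

\bibitem{Kor22} Y.~Kordyukov, \emph{Semiclassical spectral analysis of the Bochner--Schr\"odinger operator on symplectic manifolds of bounded geometry}, Anal. Math. Phys. 12 (2022).

\bibitem{Mor22} L.~Morin, \emph{A semiclassical Birkhoff normal form for symplectic magnetic wells}, J. Spectr. Theory 12 (2022), 459--496.

\bibitem{Mor24} L.~Morin, \emph{A semiclassical Birkhoff normal form for constant-rank magnetic fields}, Anal. PDE 17 (2024), 1593--1632; arXiv:2005.09386.

\bibitem{MorB} L.~Morin, \emph{Spectral asymptotics for the semiclassical Bochner Laplacian of a line bundle with constant rank curvature}, arXiv:2010.00226.

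\bibitem{MRV} L.~Morin, N.~Raymond and S.~V\~u Ng\d{o}c, \emph{Eigenvalue asymptotics for confining magnetic Schr\"odinger operators with complex potentials}, arXiv:2201.07465.

\bibitem{NS} G.~Nenciu and V.~Sordoni, \emph{Semiclassical limit for multistate Klein--Gordon systems: almost invariant subspaces, and scattering theory}, J. Math. Phys. 45 (2004), 3676--3696.

\bibitem{PST} G.~Panati, H.~Spohn and S.~Teufel, \emph{Space-adiabatic perturbation theory}, Adv. Theor. Math. Phys. 7 (2003), 145--204.

\bibitem{RV} N.~Raymond and S.~V\~u Ng\d{o}c, \emph{Geometry and spectrum in 2D magnetic wells}, Ann. Inst. Fourier 65 (2015), 137--169.

\bibitem{Tay} M.~Taylor, \emph{Reflection of singularities of solutions to systems of differential equations}, Comm. Pure Appl. Math. 28 (1975), 457--478.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical analysis}, American Mathematical Society, 2012.

\end{thebibliography}

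\end{document}
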